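\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title[Equidistributions of mesh patterns of arbitrary length]
{Equidistributions of mesh patterns of arbitrary length and the number of Wilf classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of mesh patterns of length $2$ was completed in 2026: there are $46$ Wilf classes and $105$ distribution classes. We consider patterns of arbitrary length $k$. We prove that the distribution of almost every mesh pattern, and even its mean, determines the shading up to transposition and permutations of rows and columns. We also prove that the numbers of Wilf classes and of distribution classes are both $2^{k^2+O(k\log k)}$. The proofs rest on a cofactor recurrence for the total number of occurrences and on congruences modulo primes.
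\end{abstract}
\maketitle

\section{Introduction}

A basic problem about permutation patterns is to decide when two of them are counted by the same numbers. For the mesh patterns of Br\"and\'en and Claesson \cite{BC}, this problem has mostly been studied one short pattern at a time.

Write $S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. A \emph{mesh pattern} of length $k$ is a pair $p=(\tau,R)$, where $\tau\in S_k$ and the \emph{shading} $R$ is a subset of $\{0,\dots,k\}^2$. Take $k$ points in the plot of a permutation $\pi$ that are order isomorphic to $\tau$. The vertical and horizontal lines through them cut the plane into boxes $(i,j)$, where $i$ numbers the vertical strips from the left and $j$ numbers the horizontal strips from the bottom, both starting at $0$. The $k$ points are an \emph{occurrence} of $p$ if no point of $\pi$ lies inside a box of $R$. Let $p(\pi)$ be the number of occurrences. Two patterns $p$ and $p'$ are called
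\begin{itemize}
\item \emph{equidistributed} if $\sum_{\pi\in S_n}y^{p(\pi)}=\sum_{\pi\in S_n}y^{p'(\pi)}$ for all $n$;
\item \emph{Wilf-equivalent} if they are avoided by equally many $\pi\in S_n$ for all $n$;
\item \emph{equipopular} if $\sum_{\pi\in S_n}p(\pi)=\sum_{\pi\in S_n}p'(\pi)$ for all $n$.
\end{itemize}
The first relation implies the other two, and each forces the lengths to be equal. Let $D_k$, $W_k$ and $E_k$ be the respective numbers of classes among the $k!\,2^{(k+1)^2}$ patterns of length $k$.

Hilmarsson et al.\ \cite{Hil} proved $W_2\le56$ and conjectured $W_2=46$. Kitaev and Zhang \cite{KZ} studied the distributions of these patterns and conjectured several equidistributions, some of which Han and Zeng \cite{HZ} proved by means of two involutions. The work of Su, Kitaev and Zhang \cite{SKZ}, of Fang et al.\ \cite{Fang} and of Zhang and Zhao \cite{ZZ} finally gave $W_2=46$ and $D_2=105$. For longer patterns there are results on particular families of shadings; see for instance \cite{GS,KL,KZZ}. We know of no earlier result that recovers a general shading from a distribution, or that determines the growth of $D_k$ or $W_k$.

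The \emph{matrix} of a shading $R$ is $G(R)=(g_{ij})_{0\le i,j\le k}$, where $g_{ij}=0$ if $(i,j)\in R$ and $g_{ij}=1$ otherwise. Two matrices are \emph{isomorphic} if one is obtained from the other, or from its transpose, by permuting rows and permuting columns. Two shadings are isomorphic if their matrices are. Table~\ref{tab} describes some shadings as graphs, with a vertex for each strip and an edge for each shaded box. In every line of the table the shadings are isomorphic. The last three lines are different classes, so isomorphism is not sufficient for equidistribution.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|c|}
\hline
Nr. & Graph of the shading & Ref.\\ \hline\hline
23, 24 & a $4$-cycle with a pendant edge & \cite{HZ}\\
48, 49, 50 & a path with five edges & \cite{HZ,KZ}\\
53, 54 & a path with three edges and a disjoint edge & \cite{HZ}\\
57, 58 & a path with three edges and a disjoint edge & \cite{ZZ}\\
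61, 62 & a path with three edges and a disjoint edge & \cite{Fang}\\ \hline
\end{tabular}
\medskip
\caption{Equidistributed patterns of length $2$, numbered as in \cite{Hil}.}\label{tab}
\end{table}

We shall show that isomorphism is \emph{necessary} for almost all patterns, and that $\log_2W_k$ and $\log_2D_k$ are both asymptotic to $k^2$. We start with an explicit condition on the shading.

Let $A$ be an integer matrix of order $m$ that is invertible over $\Q$, and let $A_{ij}$ be the matrix obtained by deleting row $i$ and column $j$. Put
\begin{equation}\label{eq:h}
h_{ij}=(-1)^{i+j}\frac{\det A_{ij}}{\det A},\quad
x_i=\sum_jh_{ij},\quad y_j=\sum_ih_{ij},\quad z_{ij}=x_iy_j,
\end{equation}
and $\lambda(A)=\sum_{i,j}h_{ij}$. Thus $(h_{ij})$ is the transpose of $A^{-1}$. We call an invertible matrix of order $m\ge2$ \emph{generic} if
\begin{itemize}
\item[(G1)] all $h_{ij}$ and all $z_{ij}$ are nonzero;
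\item[(G2)] the $m^2$ quotients $z_{ij}/h_{ij}$ are distinct;
\item[(G3)] $x_ix_{i'}y_jy_{j'}=x_rx_{r'}y_sy_{s'}$ holds only if $\{i,i'\}=\{r,r'\}$ and $\{j,j'\}=\{s,s'\}$ as multisets.
\end{itemize}

\begin{theorem}\label{main1}
Let $(\tau,R)$ and $(\tau',R')$ be mesh patterns of length $k$, and suppose that $G(R)$ is generic. Then the two patterns are equipopular if and only if $R$ and $R'$ are isomorphic.
\end{theorem}

Nothing is assumed here about $\tau$, $\tau'$ or $R'$. The next theorem shows that the hypothesis on $R$ almost always holds, even if some boxes are required to be shaded.

\begin{theorem}\label{main2}
The following holds for all sufficiently large $m$. Let $Z$ be a set of cells of an $m\times m$ array such that every row has at most $m^{1/10}$ cells in $Z$, and every column has at least $m^{19/20}$ cells outside $Z$. Among the $0$--$1$ matrices that vanish on $Z$, the proportion that are not generic is at most $\exp(-m^{1/11})$.
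\end{theorem}

\begin{corollary}\label{cor1}
For large $k$, all but a proportion $\exp(-k^{1/11})$ of the shadings $R\subseteq\{0,\dots,k\}^2$ have the following property. For every $\tau\in S_k$, every mesh pattern equidistributed with $(\tau,R)$ has a shading isomorphic to $R$. In particular, the distribution class of $(\tau,R)$ has at most $2\,k!\,(k+1)!^2$ members.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main2} with $m=k+1$ and $Z=\emptyset$, and then Theorem~\ref{main1}. At most $2(k+1)!^2$ shadings are isomorphic to $R$.
\end{proof}

To pass to avoidance, we shade a few boxes so that a pattern can occur only once. Govc and Smith \cite{GS} used uniqueness of occurrences to enumerate some patterns with fully shaded rows and columns. For $\tau\in S_k$ and $0\le i\le k$, let $V_i(\tau)$ be the set of values that are right-to-left minima of $\tau(1)\cdots\tau(i)$ or left-to-right minima of $\tau(i+1)\cdots\tau(k)$. Put
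\[
Z_\tau=\{(i,v-1):0\le i\le k,\ v\in V_i(\tau)\}\cup\{(0,j):0\le j\le k\}.
\]
We call $(\tau,R)$ \emph{anchored} if $R\supseteq Z_\tau$.

\begin{theorem}\label{main3}
For anchored patterns, Wilf-equivalence, equidistribution and equipopularity are the same relation. Moreover, all but $o(k!)$ permutations $\tau\in S_k$ have the following two properties.
\begin{enumerate}
\item $|Z_\tau|\le(k+1)(1+4\log_2(k+1))$.
\item For all but a proportion $\exp(-k^{1/11})$ of the shadings $R\supseteq Z_\tau$, an anchored pattern $(\tau',R')$ is Wilf-equivalent to $(\tau,R)$ if and only if $R'$ is isomorphic to $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor2}
As $k\to\infty$, we have
\[
W_k=2^{k^2+O(k\log k)},\qquad D_k=2^{k^2+O(k\log k)},\qquad
E_k\sim\frac{2^{(k+1)^2}}{2\,(k+1)!^2}.
\]
\end{corollary}

\begin{proof}
Put $m=k+1$. Any one permutation $\tau$ with the two properties in Theorem~\ref{main3} gives
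\[
(1-o(1))\frac{2^{m^2-|Z_\tau|}}{2\,m!^2}\le W_k\le D_k\le k!\,2^{m^2},
\]
which proves the first two formulas. Theorems~\ref{main1} and~\ref{main2} give $E_k\ge(1-o(1))2^{m^2}/(2\,m!^2)$.

By Lemma~\ref{lem:mean} below, patterns with isomorphic shadings are always equipopular. Hence $E_k$ is at most the number of orbits of the group of isomorphisms, which has order $2\,m!^2$, on $0$--$1$ matrices. Consider a group element that does not transpose and that moves $s\ge1$ of the $2m$ rows and columns. There are at most $(2m)^s$ such elements. Each moves at least $sm/2$ cells, and so fixes at most $2^{m^2-sm/4}$ matrices. An element that transposes fixes at most $m$ cells, and so at most $2^{(m^2+m)/2}$ matrices. These bounds add up to $o(2^{m^2})$, and Burnside's lemma gives the matching upper bound.
\end{proof}

The idea behind Theorem~\ref{main1} is as follows. For a prime $\ell$, the total number of occurrences in $S_n$ is divisible by $\ell$ once $n\ge(k+1)\ell$. Its residues just below this threshold depend only on $\lambda(G(R))$. A recurrence transfers this information to the minors of $G(R)$, and from them we recover $G(R)^{-1}$.

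Sections~2, 3 and 4 contain the proofs of Theorems~\ref{main1}, \ref{main2} and~\ref{main3}. Section~5 shows that the hypothesis of Theorem~\ref{main1} cannot be dropped and states what remains open.

\section{Proof of Theorem~\ref{main1}}

Let $L$ be the linear functional on polynomials in variables $u_i$ and $v_j$ defined by
\[
L\Big(\prod_iu_i^{\alpha_i}\prod_jv_j^{\beta_j}\Big)=\prod_i\alpha_i!\prod_j\beta_j!.
\]
This is expectation with respect to independent exponential variables, a familiar device for sums over contingency tables; see Barvinok \cite{Bar}. For an integer matrix $A=(g_{ij})$ and $d\ge0$, put
\[
a_d(A)=\frac1{d!}L\big((u^\T Av)^d\big).
\]
For the empty matrix this means $a_0=1$ and $a_d=0$ for $d>0$. The sequence $(a_d(A))$ is unchanged by isomorphism and by deletion of a zero row or column. The multinomial theorem gives
\begin{align}
a_d(A)&=\sum_M\ \prod_ir_i(M)!\prod_jc_j(M)!\prod_{i,j}\frac{g_{ij}^{M_{ij}}}{M_{ij}!}\label{eq:tables}\\
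&=\sum_{\alpha}L\Big(\prod_i(Av)_i^{\alpha_i}\Big).\label{eq:forms}
\end{align}
Here $M$ and $\alpha$ run over the nonnegative integer matrices and vectors with sum $d$, and $r_i(M)$ and $c_j(M)$ are the row and column sums of $M$. By \eqref{eq:forms}, $a_d(A)$ is an integer.

\begin{lemma}\label{lem:mean}
For a mesh pattern $p=(\tau,R)$ of length $k$ and $d\ge0$, we have
\[
\sum_{\pi\in S_{k+d}}p(\pi)=a_d(G(R)).
\]
\end{lemma}

\begin{proof}
Consider a permutation in $S_{k+d}$ with a marked classical occurrence of $\tau$, and let $M_{ij}$ be the number of points inside box $(i,j)$. The marked points are an occurrence of $p$ exactly when $M$ vanishes on $R$. For a given $M$, label the points within each box, in one of $\prod M_{ij}!$ ways. A labelled configuration amounts to a left-to-right order of the points in each vertical strip and a bottom-to-top order of the points in each horizontal strip. These orders are arbitrary, so there are $\prod r_i(M)!\prod c_j(M)!$ labelled configurations. Now use \eqref{eq:tables}.
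\end{proof}

\begin{lemma}\label{lem:rec}
If $A$ is invertible of order $m\ge1$, then for $d\ge1$,
\begin{equation}\label{eq:rec}
(d+m-1)\,a_{d-1}(A)=\lambda(A)\,a_d(A)-\sum_{i,j}h_{ij}\,a_d(A_{ij}).
\end{equation}
\end{lemma}

\begin{proof}
For each variable $w$ and each polynomial $P$, a check on monomials gives
\begin{equation}\label{eq:parts}
L(\partial_wP)=L(P)-L(P|_{w=0}).
\end{equation}
We apply $L$ coefficientwise to formal power series in $t$. Let $\Phi=\exp(t\,u^\T Av)$ and $\Phi_i=\Phi|_{u_i=0}$, and put
\[
f=L(\Phi),\qquad f_i=L(\Phi_i),\qquad f_{ij}=L(\Phi_i|_{v_j=0}).
\]
Then $f=\sum_da_d(A)t^d$ and $f_{ij}=\sum_da_d(A_{ij})t^d$.

First take $P=\Phi$ and $w=u_i$ in \eqref{eq:parts}. This gives $t\sum_jg_{ij}L(v_j\Phi)=f-f_i$ for every $i$. Solving this linear system, we obtain $tL(v_j\Phi)=\sum_ih_{ij}(f-f_i)$. Hence
\begin{equation}\label{eq:r1}
t\sum_jL(v_j\Phi)=\lambda(A)f-\sum_ix_if_i.
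\end{equation}
Next take $P=v_j\Phi$ and $w=v_j$, and sum over $j$. Since $\sum_jv_j\partial_{v_j}\Phi=t\,\partial_t\Phi$, we get
\begin{equation}\label{eq:r2}
mf+tf'=\sum_jL(v_j\Phi).
\end{equation}
Finally, $\sum_jh_{ij}g_{sj}=0$ for $s\ne i$, so $\sum_jh_{ij}\partial_{v_j}\Phi_i=0$. Applying $L$ and \eqref{eq:parts} yields
\begin{equation}\label{eq:r3}
x_if_i=\sum_jh_{ij}f_{ij}.
\end{equation}
Equations \eqref{eq:r1}--\eqref{eq:r3} give $t^2f'+mtf=\lambda(A)f-\sum_{i,j}h_{ij}f_{ij}$. The coefficient of $t^d$ is \eqref{eq:rec}.
\end{proof}

Part (2) of the next lemma is a form of an identity of Glynn \cite{Gl}. We include a short proof.

\begin{lemma}\label{lem:cong}
Let $A$ be an integer matrix of order $m\ge1$, let $\ell$ be a prime, and put $N=m(\ell-1)$. The following congruences hold modulo $\ell$.
\begin{enumerate}
\item $a_d(A)\equiv0$ for $d>N$.
\item $a_N(A)\equiv(-1)^m(\det A)^{\ell-1}$.
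\item If $\ell\nmid\det A$ and $0\le e<\ell$, then $e!\,a_{N-e}(A)\equiv(-1)^{m+e}\lambda(A)^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\ell$, the functional $L$ vanishes on every monomial with an exponent at least $\ell$. So \eqref{eq:forms} can be evaluated in the graded algebra
\[
\mathcal A=\F_\ell[v_1,\dots,v_m]/(v_1^\ell,\dots,v_m^\ell).
\]
This algebra is zero in degrees above $N$, which proves (1).

In degree $N$ it is spanned by $\omega=\prod_jv_j^{\ell-1}$. The $\ell$th power of every linear form is zero in $\mathcal A$. Hence, for any matrix $B$ of order $m$ over $\F_\ell$, the substitution $v\mapsto Bv$ is a graded endomorphism of $\mathcal A$. It multiplies $\omega$ by a scalar $\chi(B)\in\F_\ell$, and $\chi$ is multiplicative. For diagonal $B$ we have $\chi(B)=(\det B)^{\ell-1}$. An elementary transvection $B$ satisfies $B^\ell=I$, so $\chi(B)=\chi(B)^\ell=1$. Every square matrix is a product of matrices of these two kinds, and therefore $\chi(B)=(\det B)^{\ell-1}$ for all $B$.

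For $d=N$, the only term of \eqref{eq:forms} that can survive in $\mathcal A$ has $\alpha_i=\ell-1$ for all $i$. Thus $a_N(A)\equiv\chi(A)L(\omega)$, and Wilson's theorem gives (2).

The case $e=0$ of (3) follows from (2). For $1\le e<\ell$, take $d=N-e+1$ in \eqref{eq:rec}. The denominators of the $h_{ij}$ are prime to $\ell$. Since $d>(m-1)(\ell-1)$, all $a_d(A_{ij})$ are divisible by $\ell$, by (1) if $m>1$ and by definition if $m=1$. Also $d+m-1=m\ell-e$. Hence
\[
-e\,a_{N-e}(A)\equiv\lambda(A)\,a_{N-e+1}(A),
\]
and (3) follows by induction on $e$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $B_1,\dots,B_s$ be invertible integer matrices of the same order $m\ge1$, and let $c_1,\dots,c_s\in\Q$. If $\sum_\nu c_\nu a_d(B_\nu)=0$ for all $d\ge1$, then
\[
\sum_{\nu:\ \lambda(B_\nu)=\mu}c_\nu=0\qquad\text{for every }\mu\in\Q.
\]
\end{lemma}

\begin{proof}
Fix $e\ge0$ and take $d=m(\ell-1)-e$ for a large prime $\ell$. By Lemma~\ref{lem:cong}(3), the rational number $\sum_\nu c_\nu\lambda(B_\nu)^e$, with $0^0=1$, is congruent to zero modulo every large prime. So it is zero. As this holds for all $e$, the claim follows from the Vandermonde determinant.
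\end{proof}

\begin{lemma}\label{lem:minor}
If $A$ is invertible of order $m\ge2$ and $h_{ij}\ne0$, then $A_{ij}$ is invertible and
\[
\lambda(A_{ij})=\lambda(A)-z_{ij}/h_{ij}.
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis, and put
\[
C=A^{-1}-h_{ij}^{-1}(A^{-1}e_i)(e_j^\T A^{-1}).
\]
Since $e_j^\T A^{-1}e_i=h_{ij}$, row $j$ and column $i$ of $C$ are zero. The product $AC$ agrees with the identity matrix outside row $i$. So deleting row $j$ and column $i$ from $C$ gives the inverse of $A_{ij}$. The entries of $C$ add up to $\lambda(A)-x_iy_j/h_{ij}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $A$ be generic, and let $A'$ be any integer matrix of the same order $m$. If $a_d(A)=a_d(A')$ for all $d$, then $A$ and $A'$ are isomorphic.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cong}(2), for a prime not dividing $\det A$, shows that $A'$ is invertible. Write $h'_c$ and $z'_c$ for the quantities \eqref{eq:h} of $A'$ at a cell $c$. By Lemma~\ref{lem:indep} we have $\lambda(A)=\lambda(A')$. Comparing the recurrences \eqref{eq:rec} for $A$ and $A'$, we find
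\[
\sum_ch_c\,a_d(A_c)=\sum_ch'_c\,a_d(A'_c)\qquad(d\ge1).
\]
Every matrix that has a nonzero coefficient here is invertible of order $m-1$. Lemmas~\ref{lem:indep} and~\ref{lem:minor} therefore give, for every $\kappa\in\Q$,
\begin{equation}\label{eq:weights}
\sum_{c:\ z_c/h_c=\kappa}h_c\ =\sum_{c:\ h'_c\ne0,\ z'_c/h'_c=\kappa}h'_c.
\end{equation}
By (G1) and (G2), there are $m^2$ values of $\kappa$ for which the left side consists of a single nonzero term. The corresponding sums on the right run over nonempty disjoint sets of cells. There are only $m^2$ cells, so each of these sums has one term. We obtain a bijection $\varphi$ from the cells of $A'$ to the cells of $A$ such that
\begin{equation}\label{eq:phi}
h'_c=h_{\varphi(c)},\qquad z'_c=z_{\varphi(c)}.
\end{equation}

Call rows and columns \emph{lines}. Let $b$ and $c$ be distinct cells on a line of $A'$. Complete them to the four corners of a rectangle, with $b^*$ opposite $b$ and $c^*$ opposite $c$. Then $z'_bz'_{b^*}=z'_cz'_{c^*}$. By \eqref{eq:phi} and (G3), the cells $\varphi(b),\varphi(b^*)$ occupy the same rows and the same columns as $\varphi(c),\varphi(c^*)$. These four cells are distinct, so $\varphi(b)$ takes its row from one of $\varphi(c),\varphi(c^*)$ and its column from the other. In particular, $\varphi(b)$ and $\varphi(c)$ lie on a line.

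A set of cells in which any two lie on a line is contained in a single line. Thus $\varphi$ maps lines onto lines. The images of the $m$ rows are disjoint, so they are all the rows or all the columns, and the columns are mapped to the remaining lines. By \eqref{eq:phi}, the matrices $(h'_{ij})$ and $(h_{ij})$ are isomorphic. Taking inverse transposes, we see that $A'$ and $A$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:mean}, the patterns are equipopular exactly when $a_d(G(R))=a_d(G(R'))$ for all $d$. This holds if the matrices are isomorphic, and Lemma~\ref{lem:rigid} gives the converse.
\end{proof}

\begin{example}
We illustrate Lemmas~\ref{lem:rec} and~\ref{lem:cong} with the pattern $(1,\{(0,1)\})$, which counts left-to-right maxima. Its matrix is $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, with $\lambda=1$. Recurrence \eqref{eq:rec} reads $(d+1)a_{d-1}=a_d-d!$, and it gives
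\[
a_0,\dots,a_5=1,\ 3,\ 11,\ 50,\ 274,\ 1764.
\]
For $\ell=3$ we have $N=4$. Modulo $3$, we find $a_5\equiv0$, $a_4\equiv1$, $a_3\equiv-1$ and $2a_2\equiv1$.
\end{example}

\section{Proof of Theorem~\ref{main2}}

Let $G$ be the random matrix that is zero on $Z$ and has independent uniform entries from $\{0,1\}$ elsewhere. We show that $G$ is very likely to satisfy (G1)--(G3) even modulo a large prime. Throughout this section $m$ is large and implied constants are absolute. Fix a prime $q$ with
\[
\exp(m^{1/10})\le q\le2\exp(m^{1/10}),
\]
and put $\eta=m^{-1/2}$, $K=\lceil m^{1/5}\rceil$ and $\delta=2^{-K/4}$. Write $\psi(\theta)=\exp(2\pi\sqrt{-1}\,\theta/q)$ for $\theta\in\F_q$.

Our first lemma uses known methods from inverse Littlewood--Offord theory over finite fields; compare \cite{FJLS,LMN}. The greedy construction is in the spirit of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, and the sumset argument goes back to Hal\'asz \cite{Hal}. We give a full proof, since we need to allow the prescribed zeros.

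Fix $w\in\F_q^m$. For $Y\subseteq[m]$, let $S_Y=\sum_{j\in Y}\varepsilon_jw_j$, where the $\varepsilon_j$ are independent and uniform in $\{0,1\}$. Let $S'_Y$ be an independent copy of $S_Y$, and put
\begin{equation}\label{eq:rho}
\rho(Y)=\PP(S_Y=S'_Y)=\frac1q\sum_{\xi\in\F_q}\prod_{j\in Y}\cos^2\frac{\pi\xi w_j}q\ \ge\ \frac1q.
\end{equation}
We construct disjoint sets $Y_1,\dots,Y_K$ in turn. The set $Y_s$ starts empty. As long as some $j\notin Y_1\cup\dots\cup Y_s$ satisfies $\rho(Y_s\cup\{j\})\le(1-\eta)\rho(Y_s)$, we add the smallest such $j$ to $Y_s$. By \eqref{eq:rho}, $|Y_s|\le\eta^{-1}\log q$. So the union $Y^*$ of the $K$ sets has size $O(m^{4/5})$, and
\begin{equation}\label{eq:stop}
\rho(Y_s\cup\{j\})>(1-\eta)\rho(Y_s)\qquad(j\notin Y^*,\ 1\le s\le K).
\end{equation}
The \emph{fingerprint} of $w$ consists of $Y_1,\dots,Y_K$ and the values $w_j$ for $j\in Y^*$. The number of possible fingerprints is at most
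\begin{equation}\label{eq:finger}
(1+mKq)^{O(m^{4/5})}=\exp(O(m^{9/10})).
\end{equation}
The fingerprint determines $\rho^*=\max_s\rho(Y_s)$. We call $w$ \emph{flat} if $\rho^*\le3/(2q)$.

\begin{lemma}\label{lem:flat}
The following statements hold.
\begin{enumerate}
\item If $w$ is flat, then $|\E\,\psi(gw)|\le\delta$ for every row $g$ of $G$.
\item For every $b\in\F_q^m$, the probability that $Gw=b$ for some nonzero $w$ that is not flat is at most $\exp(-m^{9/10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $Y_s$ is \emph{free} in row $i$ if $(i,j)\notin Z$ for all $j\in Y_s$. The sets $Y_s$ are disjoint, so at least $K-m^{1/10}\ge K/2$ of them are free in each row.

If $w$ is flat, then the terms with $\xi\ne0$ in the sum \eqref{eq:rho} for $Y_s$ add up to $q\rho(Y_s)-1\le1/2$. Hence $|\E\,\psi(S_{Y_s})|\le2^{-1/2}$ for every $s$. Multiplying over the free sets proves (1).

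For (2), let $w$ be nonzero and not flat. In a given row $g$, choose two free sets $Y_s$ and $Y_{s'}$ and condition on the entries outside them. The Cauchy--Schwarz inequality shows that $gw$ takes any given value with probability at most $\sqrt{\rho(Y_s)\rho(Y_{s'})}\le\rho^*$. The rows are independent, so
\begin{equation}\label{eq:prob}
\PP(Gw=b)\le(\rho^*)^m.
\end{equation}

Now we count the vectors with the same fingerprint as $w$. Let $Y$ be the first $Y_s$ with $\rho(Y_s)=\rho^*$. Choose $\xi\in\F_q$ with probability proportional to its term in the sum \eqref{eq:rho} for $Y$, and put
\[
\Delta(\theta)=\Big(\E_\xi\sin^2\frac{\pi\xi\theta}q\Big)^{1/2},\qquad
B=\{\theta\in\F_q:\Delta(\theta)^2<\eta\}.
\]
The set $B$ contains $0$ and depends only on the fingerprint. For $j\notin Y^*$ we have $\rho(Y\cup\{j\})=\rho^*(1-\Delta(w_j)^2)$, so $w_j\in B$ by \eqref{eq:stop}.

By Minkowski's inequality, $\Delta(\theta+\theta')\le\Delta(\theta)+\Delta(\theta')$. Let $r=\lfloor(6\eta)^{-1/2}\rfloor$, and let $rB$ be the $r$-fold sumset of $B$. For $\theta\in rB$ we have $\Delta(\theta)^2\le1/6$, and Fourier inversion gives
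\[
\PP(S_Y-S'_Y=\theta)=\rho^*\big(1-2\Delta(\theta)^2\big)\ge\tfrac23\rho^*.
\]
Hence $|rB|\le3/(2\rho^*)<q$. The Cauchy--Davenport theorem gives $|rB|\ge\min\{q,\,r(|B|-1)+1\}$, and so $r(|B|-1)\le3/(2\rho^*)$. There are two cases.
\begin{itemize}
\item If $|B|\ge2$, then $|B|\rho^*\le3/r$. At most $|B|^m$ vectors have the given fingerprint. By \eqref{eq:prob}, they contribute a probability of at most $(3/r)^m\le2^{-m}$.
\item If $B=\{0\}$, then the fingerprint determines $w$. Choose $j$ with $w_j\ne0$. At least $m^{19/20}$ rows have a random entry in column $j$, and each of these rows satisfies its equation with probability at most $1/2$. The contribution is at most $2^{-m^{19/20}}$.
\end{itemize}
Summing over the fingerprints and using \eqref{eq:finger}, we obtain (2).
\end{proof}

\begin{lemma}\label{lem:poly}
Let $U$ and $V$ be $m\times5$ matrices of rank $5$ over $\F_q$. Let $P$ be a nonzero polynomial over $\F_q$, of degree at most $4$, in the entries of a $5\times5$ matrix. With probability $1-O(1/q)$, the matrix $G$ is invertible over $\F_q$ and $P(V^\T G^{-1}U)\ne0$.
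\end{lemma}

\begin{proof}
For $1\le r\le5$, call an $m\times r$ matrix $X$ \emph{good} if $Xc$ is flat for every nonzero $c\in\F_q^r$. Let $X$ be good, let $g$ be a row of $G$, and let $b$ be a row vector of length $r$. By Lemma~\ref{lem:flat}(1),
\[
\PP(gX=b)=q^{-r}\sum_{c\in\F_q^r}\E\,\psi(gXc-bc)\le q^{-r}+\delta.
\]
Since $mq^5\delta\to0$, it follows that for every $m\times r$ matrix $C$,
\begin{equation}\label{eq:good}
\PP(GX=C)\le2q^{-rm}.
\end{equation}

Let $\mathcal E$ be the event that $Gw$ lies in the column space of $U$ for some nonzero $w$ that is not flat. By Lemma~\ref{lem:flat}(2), $\PP(\mathcal E)\le q^5\exp(-m^{9/10})\le1/q$.

Suppose that $\mathcal E$ fails and $G$ is singular. Then the kernel of $G$ contains at least $q-1$ good $m\times1$ matrices. By \eqref{eq:good}, the expected number of these is at most $2$. So this case has probability at most $2/(q-1)$.

Suppose that $\mathcal E$ fails, $G$ is invertible and $P(V^\T G^{-1}U)=0$. Then $X=G^{-1}U$ is good, $GX=U$ and $P(V^\T X)=0$. By the Schwartz--Zippel lemma, $P$ vanishes on a proportion at most $4/q$ of all $5\times5$ matrices. The linear map $X\mapsto V^\T X$ is surjective, so at most $4q^{5m-1}$ matrices $X$ satisfy $P(V^\T X)=0$. By \eqref{eq:good}, this case has probability at most $8/q$.
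\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For an invertible matrix, (G1)--(G3) ask that $O(m^8)$ expressions of the forms
\[
h_{ij}x_iy_j,\qquad x_iy_jh_{i'j'}-x_{i'}y_{j'}h_{ij},\qquad
x_ix_{i'}y_jy_{j'}-x_rx_{r'}y_sy_{s'}
\]
be nonzero. Each is a monomial or a difference of two distinct monomials, of degree at most $4$. Fix one of them. Its row indices lie in a set $I$, and its column indices in a set $J$, with $|I|=|J|=4$.

Let the columns of $U$ be the all-ones vector and the $e_i$ with $i\in I$. Let the columns of $V$ be the all-ones vector and the $e_j$ with $j\in J$. Both matrices have rank $5$. The $25$ entries of $V^\T G^{-1}U$ are $\lambda(G)$ and the numbers $x_i$, $y_j$, $h_{ij}$ for $i\in I$ and $j\in J$. By Lemma~\ref{lem:poly}, with probability $1-O(1/q)$ we have $q\nmid\det G$ and the chosen expression is nonzero modulo $q$. It is then nonzero in $\Q$. Therefore $G$ fails to be generic with probability $O(m^8/q)$, which is at most $\exp(-m^{1/11})$ for large $m$.
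\end{proof}

\section{Proof of Theorem~\ref{main3}}

\begin{lemma}\label{lem:unique}
An anchored pattern occurs at most once in any permutation.
\end{lemma}

\begin{proof}
Take an occurrence of an anchored pattern $(\tau,R)$ in $\pi$, and let $P_v$ be the point that plays the role of the value $v$. We show that $P_v$ is determined by $\pi$ and $P_1,\dots,P_{v-1}$.

Let $l$ and $r$ be the positions in $\tau$ of the nearest smaller entries to the left and to the right of $v$. Put $l=0$ or $r=k+1$ if there is no such entry. Then $v\in V_i(\tau)$ exactly when $l\le i<r$, so the boxes $(i,v-1)$ with $l\le i<r$ are shaded.

Consider the open vertical strip between $P_{\tau(l)}$ and $P_{\tau(r)}$, unbounded on the left if $l=0$ and on the right if $r=k+1$. This strip is determined by $P_1,\dots,P_{v-1}$, and it contains $P_v$. The shaded boxes just found cover its part between the heights of $P_{v-1}$ and $P_v$, or its whole part below $P_1$ if $v=1$. So $P_v$ is the lowest point of $\pi$ in the strip that lies above $P_{v-1}$, the last condition being void for $v=1$.
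\end{proof}

Call $\tau\in S_k$ \emph{balanced} if $|V_i(\tau)|\le4\log_2(k+1)$ for $0\le i\le k$, and the entry $1$ has at least $k^{19/20}$ entries on each side.

\begin{lemma}\label{lem:balanced}
All but $o(k!)$ permutations in $S_k$ are balanced.
\end{lemma}

\begin{proof}
Let $\tau$ be uniform in $S_k$. The condition on the entry $1$ fails with probability $O(k^{-1/20})$. The relative orders of $\tau(1)\cdots\tau(i)$ and of $\tau(i+1)\cdots\tau(k)$ are independent and uniform. On $S_n$, right-to-left minima and left-to-right minima both have the generating polynomial $y(y+1)\cdots(y+n-1)$. Taking $y=2$, we obtain
\[
\E\,2^{|V_i(\tau)|}=(i+1)(k-i+1)\le(k+1)^2.
\]
By Markov's inequality, $|V_i(\tau)|>4\log_2(k+1)$ has probability at most $(k+1)^{-2}$. Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $p=(\tau,R)$ be anchored. By Lemmas~\ref{lem:mean} and~\ref{lem:unique}, for $n\ge k$ we have
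\begin{equation}\label{eq:dist}
\sum_{\pi\in S_n}y^{p(\pi)}=n!+(y-1)\,a_{n-k}(G(R)).
\end{equation}
So, for anchored patterns of length $k$, each of the three relations says that the sequences $(a_d)$ of the two matrices agree.

By Lemma~\ref{lem:balanced}, it remains to prove (1) and (2) for balanced $\tau$ and large $k$. Property (1) is immediate. Since $1\in V_i(\tau)$ for all $i$, row $0$ and column $0$ of the matrix of any anchored pattern are zero. Deleting them from $G(R)$ gives a matrix $G^\circ(R)$ of order $k$ with the same sequence $(a_d)$. As $R$ runs over the shadings containing $Z_\tau$, the matrix $G^\circ(R)$ runs over the $0$--$1$ matrices that vanish on $Z=Z_\tau\cap[k]^2$.

We check the hypotheses of Theorem~\ref{main2} with $m=k$. Row $i$ has at most $|V_i(\tau)|\le k^{1/10}$ cells in $Z$. Column $k$ has none. For $1\le j<k$, the cell $(i,j)$ lies in $Z$ exactly when $j+1\in V_i(\tau)$. Let $s$ be the position of $1$ in $\tau$. If $j+1$ is to the left of $1$, this forces $i<s$. If it is to the right of $1$, this forces $i\ge s$. In both cases column $j$ has at least $k^{19/20}$ cells outside $Z$.

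Hence $G^\circ(R)$ is generic for all but a proportion $\exp(-k^{1/11})$ of these shadings. For such an $R$, let $(\tau',R')$ be anchored and Wilf-equivalent to $(\tau,R)$. By \eqref{eq:dist} and Lemma~\ref{lem:rigid}, $G^\circ(R')$ is isomorphic to $G^\circ(R)$. Restoring the zero row and column shows that $R'$ is isomorphic to $R$. The converse follows from \eqref{eq:dist}.
\end{proof}

\begin{example}\label{ex:2413}
For $\tau=2413$, the set $Z_\tau$ consists of the boxes $(0,j)$ and $(i,0)$ together with
\[
(1,1),\ (2,1),\ (3,2),\ (4,2),\ (1,3),\ (2,3).
\]
In an occurrence, $P_1$ is the lowest point of $\pi$, and $P_2$ is the lowest point to the left of $P_1$. Then $P_3$ is the lowest point to the right of $P_1$ and above $P_2$. Finally, $P_4$ is the lowest point above $P_3$ whose position is between those of $P_2$ and $P_1$.
\end{example}

\section{A remark on exceptional shadings}

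The hypothesis of Theorem~\ref{main1} cannot be dropped, even for equidistributed patterns. Let
\[
A=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&1&1\\1&0&0\end{pmatrix}.
\]
Since $L((u_1+u_2)^d)=(d+1)!$, we have $a_d(A)=(d+1)\,(d+1)!$. By \eqref{eq:forms},
\begin{align*}
a_d(B)&=\sum_{e=0}^dL\big((v_1+v_2+v_3)^{d-e}v_1^e\big)\\
&=\sum_{e=0}^d\frac{(d+2)!}{(e+1)(e+2)}=(d+1)\,(d+1)!.
\end{align*}
Consider the two patterns on $2413$ whose sets of \emph{unshaded} boxes are
\[
\{(3,3),(3,4),(4,3),(4,4)\}\quad\text{and}\quad\{(3,1),(3,3),(3,4),(4,1)\}.
\]
They are anchored by Example~\ref{ex:2413}. After deletion of zero rows and columns, their matrices are $A$ and $B$. By \eqref{eq:dist} they are equidistributed, although their shadings are not isomorphic.

Corollary~\ref{cor2} determines $D_k$ and $W_k$ only up to a factor $2^{O(k\log k)}$. The mean does not depend on $\tau$ or on the order of the strips, so it cannot be used to recover them. We have not been able to settle the following question, which would require higher moments.

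\begin{problem}
Is almost every mesh pattern equidistributed only with its images under reverse, complement and inverse? Equivalently, is $D_k\sim k!\,2^{(k+1)^2}/8$?
\end{problem}

\end{document}
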